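\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{{\Large{\bf On Davenport's bound over the rationals}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each even $\delta$, Dujella constructed integer polynomials $x$, $y$ of degrees
$2\delta$, $3\delta$ with $\deg(x^3-y^2)=\delta+5$. Davenport's lower bound is $\delta+1$.
We prove that this lower bound is not attained whenever $5\delta-1$ is a prime greater than $19$,
and that for infinitely many $\delta$ it is attained only over number fields of degree $\gg\log\delta$.
We also show that $\delta+10$ suffices for every $\delta$, and that the constant $5$ cannot be lowered
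for large $\delta$ by substituting into a fixed identity.
\end{abstract}

\bigskip

In its modern form, the conjecture of Hall \cite{Hall} predicts that a nonzero difference
$x^3-y^2$ of positive integers satisfies $|x^3-y^2|\gg_\varepsilon x^{1/2-\varepsilon}$.
Danilov \cite{Dan} showed that the exponent $1/2$ cannot be increased. His examples come from the identity
\begin{equation} \label{dan}
(z^2+6z+4)^3-(z^2+1)(z^2+9z+19)^2=-27(2z+11).
\end{equation}

The polynomial analogue of the conjecture is a theorem. Let $x$ and $y$ be polynomials over a field of
characteristic $0$, with $\deg(x)=2\delta>0$, $\deg(y)=3\delta$ and $x^3\neq y^2$. Write
$$ \deg(x^3-y^2)=\delta+c, $$
and call $c$ the {\em excess} of the pair $(x,y)$. Davenport \cite{Dav} proved that $c\geq 1$.
Stothers \cite{Sto} proved that complex pairs of excess $1$ exist for every $\delta$ (see also Zannier \cite{Zan}).

For applications to integers one needs rational coefficients. Let $c(\delta)$ be the least excess
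of a pair in $\Q[t]$ of degrees $2\delta$, $3\delta$. Since $(x,y)$ may be replaced by $(u^2x,u^3y)$,
this is also the least excess in $\Z[t]$. Explicit examples show that $c(\delta)=1$ for $\delta\leq 5$
(see \cite{BCHS,Hall,Elk,B-S}), and Dujella \cite{Duj} proved that
$$ c(\delta)\leq 5 \quad \mbox{for all even } \delta. $$
He raised the question whether excess $1$ can be reached over $\Q$ in general.
The theory of dessins d'enfants gives sufficient conditions for such pairs to be rational \cite{PZ},
but they have produced no example with $\delta>5$; see \cite{Sal} for a recent account.
Any single $\delta$ can in principle be decided by a computation. We are not aware of an earlier result
that excludes infinitely many $\delta$.

Our main result answers the question in the negative, and makes Dujella's estimate two-sided for
infinitely many $\delta$.

\begin{theorem} \label{tm1}
If $p=5\delta-1$ is a prime greater than $19$, then $2\leq c(\delta)\leq 5$.

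More precisely, let $K$ be a finite extension of $\Q_p$ with ramification index $e$, and suppose that
$K[t]$ contains a pair of degrees $2\delta$, $3\delta$ and excess $1$. Then $e\geq 2$.
If $3$ divides $\delta$, then $e\geq 6$, and one of the numbers $p-3$, $p+2$ has a divisor $\ell$ with $10<\ell<3e$.
\end{theorem}

Such a $\delta$ is even, so the upper bound is Dujella's; the new part is the lower bound.
The theorem applies to $\delta=6,12,16,18,22,28,\ldots$, and to asymptotically $5N/(4\log N)$ values $\delta\leq N$.
For instance, replacing $t$ by $t^2$ in the example with $\delta=3$ shows that $c(6)=2$.
The last assertion of the theorem implies that no bound on the degree of the field of coefficients will serve for all $\delta$.

\begin{corollary} \label{cor1}
There is an absolute constant $C>0$ such that, for infinitely many even $\delta$, every number field over which
there is a pair of degrees $2\delta$, $3\delta$ and excess $1$ has degree at least $C\log\delta$.
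\end{corollary}

To see this, let $L\geq 5$, let $M$ be the least common multiple of $1,\ldots,L$, and let $p$ be the least
prime with $p\equiv -1\pmod M$. Then $p>19$, and $\delta=(p+1)/5$ is an integer divisible by $6$.
A divisor of $p-3$ or $p+2$ which is at most $L$ must divide $4$. Applying Theorem \ref{tm1} to a completion of the
number field, we get $\ell>L$, so the field has degree at least $e>L/3$.
By Linnik's theorem \cite{Lin}, the least prime in a reduced residue class modulo $M$ is at most $M^{O(1)}$.
Hence $\log\delta\ll\log M\ll L$, and the corollary follows on letting $L\to\infty$.

\medskip

Our second result concerns odd $\delta$ and the limits of the known construction. To a pair $(x,y)$ we attach the
rational function $f=x^3/(x^3-y^2)$. For Dujella's pairs, $f=J_0\circ P$, where $P$ is a polynomial of degree $\delta-1$ and
$$ J_0(z)=-\frac{(z^2+6z+4)^3}{27(2z+11)} $$
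is the function given by (\ref{dan}).

\begin{theorem} \label{tm2}
We have $c(\delta)\leq 10$ for every positive integer $\delta$.

In the other direction, suppose that a complex pair of excess $c$ has $f=J\circ P$, where $J$ and $P$ are rational
functions with $\deg(J)\geq 2$ and $\deg(P)>6c$. Then $5$ divides $c$, and so $c\geq 5$.
If in addition $J=J_0$, $P$ is real and $\delta$ is odd, then $c\geq 10$.
\end{theorem}

The first assertion is an easy consequence of \cite{Duj}. The others show that the constants $5$ and $10$
are the best that (\ref{dan}) can give for large $\delta$, and that no other fixed $J$ of degree at least $2$ can give less than $5$.
We do not determine $c(\delta)$ in general. It remains open whether $c(\delta)\leq 4$ for infinitely many $\delta$,
and whether $c(\delta)=1$ for some $\delta>5$ with $5\delta-1$ composite.

\medskip

The prime $19$ has to be excluded in Theorem \ref{tm1}, because of the known example for $\delta=4$:
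{\small
\begin{eqnarray*}
x &\!\!=\!\!& t^8+6t^7+21t^6+50t^5+86t^4+114t^3+109t^2+74t+28, \\
y &\!\!=\!\!& t^{12}+9t^{11}+45t^{10}+156t^9+408t^8+846t^7+1416t^6+1932t^5 \\
 & & \mbox{}+2136t^4+1873t^3+\tfrac{2517}{2}t^2+\tfrac{1167}{2}t+\tfrac{299}{2}, \\
x^3-y^2 &\!\!=\!\!& -\tfrac{27}{4}(4t^5+15t^4+38t^3+61t^2+62t+59).
\end{eqnarray*} }%
This example also illustrates the proof. Modulo $19$ we have
$$ x\equiv (t-5)^7(t+3),\quad y\equiv (t-5)(t+3)^{11},\quad x^3-y^2\equiv -27(t-5)^2(t+3)^3. $$
We will show that, after normalization, every pair of excess $1$ over $\Q_p$ with $p=5\delta-1$ reduces in this way:
$x^3-y^2$ has at most a double root and a triple root, so $\delta+1\leq 5$.

The underlying picture is a cover which becomes inseparable modulo $p$, and separable again on smaller discs whose radii
force ramification. It is familiar from the work of Wewers \cite{Wew} on three point covers and of
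Zapponi \cite{Zap} on polynomial covers of prime degree. Our argument is elementary and does not use their results.

\bigskip

We turn to the proof of Theorem \ref{tm1}. Replace $K$ by the completion of its maximal unramified extension.
This does not change $e$, and makes the residue field $k$ algebraically closed. Let $\OO_K$ and $\OO$ be the valuation
rings of $K$ and of an algebraic closure of $K$. A bar denotes reduction to $k$.

\begin{lemma} \label{l1}
Let $F,G\in\OO[t]$ with $\bar G\neq 0$, and let $\zeta\in k$. The sum of the residues of $F/G$ at the points of $\OO$
reducing to $\zeta$ belongs to $\OO$, and it reduces to the residue of $\bar F/\bar G$ at $\zeta$.
\end{lemma}

{\em Proof.} Write $G=G_1G_2$ in $\OO[t]$, where $G_1$ is monic, $\bar G_1=(t-\zeta)^n$ and $\bar G_2(\zeta)\neq 0$.
We may assume $n>0$. Then $G_2$ is a unit of the local ring $\OO[t]/(G_1)$, so $F/G=R/G_1+S/G_2$ with $R,S\in\OO[t]$ and $\deg(R)<n$.
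The sum in question is the coefficient of $t^{n-1}$ in $R$. The residue of $\bar F/\bar G$ at $\zeta$ is the
same coefficient of $\bar R$. \hfill $\Box$

\begin{lemma} \label{l2}
Let $F\in K[t]$ be monic of degree $n$, and let $\theta\neq 0$ be algebraic over $K$, with $|\theta|$ at least as large as the absolute value of
every root of $F$. Let $q$ be the order of $|\theta|$ modulo $|K^*|$.
Then the reduction of $\theta^{-n}F(\theta t)$ contains only powers $t^{n-j}$ with $q\mid j$.
\end{lemma}

{\em Proof.} The coefficient of $t^{n-j}$ lies in $\OO\cap\theta^{-j}K$. It can be a unit only if $|\theta|^j\in|K^*|$. \hfill $\Box$

\medskip

Let $x,y\in K[t]$ be a pair of excess $1$, and put $\Delta=x^3-y^2$. The leading coefficients of $x$ and $y$ are
$u^2$ and $u^3$ for some $u\in K^*$, so we may assume that $x$ and $y$ are monic. After a translation, the roots of $x$ have sum $0$.
Write $\Delta=\lambda D$, with $D$ monic of degree $\delta+1$. In the identity
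$$ x\Delta'-3x'\Delta=y(3x'y-2xy'), $$
the left-hand side has degree $3\delta$ and leading coefficient $(\delta+1-6\delta)\lambda=-p\lambda$. Therefore
\begin{equation} \label{wr}
3x'y-2xy'=-p\lambda \qquad\mbox{and}\qquad \frac{3x'}{x}-\frac{D'}{D}=\frac{p\,y}{xD}.
\end{equation}
In particular, $x$ and $y$ are coprime.

Choose $\theta$ with $|\theta|$ equal to the largest absolute value of a root of $xyD$; then $\theta\neq 0$.
Replace $x$ and $y$ by $\theta^{-2\delta}x(\theta t)$ and $\theta^{-3\delta}y(\theta t)$. This multiplies $\lambda$ by $\theta^{-p}$
and preserves (\ref{wr}). Now $x$, $y$, $D$ are monic polynomials in $\OO[t]$, and $\lambda\in\OO$.
The polynomial $\bar x\bar y\bar D$ has a nonzero root, the roots of $\bar x$ have sum $0$, and $p\nmid 2\delta$.
It follows that $\bar x\bar y\bar D$ has at least two distinct roots.

\medskip

We first claim that $|\lambda|=1$. Otherwise $\bar x^3=\bar y^2$, so $\bar x=A^2$ and $\bar y=A^3$ with $A$ monic of degree $\delta$.
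Let $\zeta$ be a root of $A\bar D$, with multiplicities $r$ in $A$ and $s$ in $\bar D$.
By (\ref{wr}), the residues of $y/(xD)$ at the points reducing to $\zeta$ have sum $(6r-s)/p$.
By Lemma \ref{l1}, this number is an integer, and it reduces to the residue of $A/\bar D$ at $\zeta$.
Suppose that $s\neq 6r$. Since $6r$ and $s$ lie between $0$ and $6\delta<p^2$, the integer $(6r-s)/p$ is prime to $p$.
So $A/\bar D$ has a pole at $\zeta$, that is, $s-r\geq 1$. If instead $s=6r$, then $s-r=5r\geq 1$.
But the sum of $s-r$ over all roots $\zeta$ is $\deg(\bar D)-\deg(A)=1$. Hence $A\bar D$ has only one root,
which is a contradiction. The claim is proved.

\medskip

Next we show that $\theta$ can be chosen in $K$. By the claim, $|\theta|^p$ is the absolute value of the original $\lambda$,
so the order of $|\theta|$ modulo $|K^*|$ is $1$ or $p$. Suppose that it is $p$. As $3\delta<p$, Lemma \ref{l2} gives
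$\bar x=t^{2\delta}$ and $\bar y=t^{3\delta}$. Then $\bar\Delta=0$, contrary to $|\lambda|=1$.
So we may take $\theta\in K$, and from now on $x,y,D\in\OO_K[t]$.

By (\ref{wr}), the function $\bar x^3/\bar D$ has derivative $0$, so it is a rational function of $t^p$.
Its degree is at most $6\delta<2p$, and it has a pole of order $p$ at infinity.
Hence it is a monic linear polynomial in $t^p$. The same then holds for $\bar y^2/\bar D=\bar x^3/\bar D-\bar\lambda$.
Thus there are $a\neq b$ in $k$ such that
\begin{equation} \label{red}
\bar x^3=(t-a)^p\,\bar D, \qquad \bar y^2=(t-b)^p\,\bar D.
\end{equation}

Suppose now that $e=1$. Let $\zeta$ be a root of $\bar D$. By (\ref{red}) it is a root of $\bar x$ and of $\bar y$,
say with multiplicities $\alpha$ and $\beta$. Choose $t_0\in\OO_K$ reducing to $\zeta$.
If $\alpha,\beta\geq 2$, then $x(t_0)$, $x'(t_0)$, $y(t_0)$ and $y'(t_0)$ are all divisible by $p$.
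Then (\ref{wr}) gives $p^2\mid p\lambda$, which is false. So $\alpha=1$ or $\beta=1$. There are three cases.
\begin{itemize}
\item If $\zeta\neq a,b$, then $3\alpha=2\beta$, which is impossible.
\item If $\zeta=a$, then $3\alpha=p+2\beta$. So $\beta=1$, and $a$ is a double root of $\bar D$.
\item If $\zeta=b$, then $2\beta=p+3\alpha$. So $\alpha=1$, and $b$ is a triple root of $\bar D$.
\end{itemize}
Therefore $\delta+1=\deg(\bar D)\leq 5$, contrary to $p>19$. This proves that $e\geq 2$.
Taking $K=\Q_p$, we obtain $c(\delta)\geq 2$.

\medskip

It remains to treat arbitrary $e$ when $3\mid\delta$, that is, when $p\equiv 2\pmod 3$.
Let $\alpha$ and $\beta$ be the multiplicities of $a$ in $\bar x$ and $\bar y$. By (\ref{red}), the multiplicity of $a$ in $\bar D$
is $2\beta$, and $3\alpha=p+2\beta$. Hence $\beta\equiv 2\pmod 3$. The multiplicity of $b$ in $\bar D$ is odd and divisible by $3$,
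so $2\beta+3\leq\delta+1$. Putting $h=\alpha+\beta-1$, we have
\begin{equation} \label{hb}
2\leq\beta\leq\frac{\delta-2}{2},\qquad 3h=p+5\beta-3,\qquad \alpha+\beta<p.
\end{equation}
By Hensel's lemma, $x$ and $y$ have monic factors $x_1,y_1\in\OO_K[t]$ which reduce to $(t-a)^\alpha$ and $(t-a)^\beta$.
Since $p\nmid\alpha$, a translation by an element of $\OO_K$ makes the sum of the roots of $x_1$ equal to $0$, and then $a=0$.
Let $\eta$ be a root of $x_1y_1$ of largest absolute value, so that $0<|\eta|<1$. Put
$$ X=\eta^{-\alpha}x(\eta t),\qquad Y=\eta^{-\beta}y(\eta t). $$
These polynomials lie in $\OO[t]$. Up to nonzero constant factors, $\bar X$ and $\bar Y$ are the reductions of
$\eta^{-\alpha}x_1(\eta t)$ and $\eta^{-\beta}y_1(\eta t)$, so they have degrees $\alpha$ and $\beta$.
As before, $\bar X\bar Y$ has at least two distinct roots. From (\ref{wr}) we get
\begin{equation} \label{wr2}
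3X'Y-2XY'=w,\qquad \mbox{where } w=-p\lambda\eta^{-h} \mbox{ and } |p|<|w|\leq 1.
\end{equation}

We claim that $|w|=1$. Suppose that $|w|<1$. We have $w/(XY)=3X'/X-2Y'/Y$, so the residues of $1/(XY)$ at the points
reducing to a given $\zeta\in k$ have sum $\nu/w$ for some $\nu\in\Z$. This sum is in $\OO$ by Lemma \ref{l1}.
Hence $p\mid\nu$, and so $|\nu/w|\leq|p/w|<1$. By Lemma \ref{l1} again, all residues of $1/(\bar X\bar Y)$ vanish.
The poles of this function have order less than $p$, so we can integrate its partial fraction expansion term by term.
This gives $1/(\bar X\bar Y)=R'$, where $R\in k(t)$ vanishes at infinity and each pole has lost one from its order.
There are at least two poles, so $\deg(R)\leq\alpha+\beta-2=h-1$. Thus $R$ vanishes at infinity to some order $j$ with
$1\leq j\leq h-1<p$, and $R'$ vanishes there to order exactly $j+1\leq h$. But $1/(\bar X\bar Y)$ vanishes at infinity to order $h+1$.
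This contradiction proves the claim.

It follows from (\ref{wr2}) that $\bar Y$ has no multiple root and that $|\eta|^h=|p|$.
The order of $|\eta|$ modulo $|K^*|$ is therefore $q=h/\gcd(h,e)$, so $q\mid h$ and $e\geq h/q$.
By Lemma \ref{l2}, applied to $y_1$, the polynomial $\bar Y$ contains only powers $t^{\beta-j}$ with $q\mid j$.
Since $t^2\nmid\bar Y$, the number $q$ divides $\beta$ or $\beta-1$. As $\beta\geq 2$, this gives $q\leq\beta$. Also,
$$ 3h=(p-3)+5\beta=(p+2)+5(\beta-1), $$
so $q$ divides $p-3$ or $p+2$. Let $\ell$ be the corresponding quotient. By (\ref{hb}),
$$ \ell\geq\frac{p-3}{\beta}\geq\frac{2(5\delta-4)}{\delta-2}>10, \qquad
3e\geq\frac{3h}{q}>\frac{p+2}{q}\geq\ell, $$
and $3e\geq 3h/\beta=(p-3)/\beta+5>15$. This completes the proof of Theorem \ref{tm1}.

\bigskip

We now prove Theorem \ref{tm2}. First we recall Dujella's construction, in the form suggested by Elkies (see \cite{Duj}).
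For odd $n$, define $z,v\in\Z[t]$ by $z+v\sqrt{t^2+1}=(t+\sqrt{t^2+1})^n$. Then $\deg(z)=n$ and $z^2+1=(t^2+1)v^2$. Put
$$ x=(t^2+1)(z^2+6z+4),\qquad y=(t^2+1)^2\,v\,(z^2+9z+19). $$
By (\ref{dan}), $x^3-y^2=-27(t^2+1)^3(2z+11)$. So this pair has $\delta=n+1$ and excess $5$.
The pair $(t^2x,t^3y)$ then has $\delta=n+2$ and excess $10$. Together with $c(1)=1$, this gives $c(\delta)\leq 10$ for all $\delta$.

\medskip

For the second assertion, let $d=\deg(J)\geq 2$ and $n=\deg(P)>6c$. Then $12c<dn\leq 6\delta$, so $f$ has a pole at infinity.
After a M\"obius change of the variable between $J$ and $P$, we may assume that $P(\infty)=\infty$.
Let $m$ be the order of the pole of $J$ at infinity. Let $r$ be the number of finite poles of $P$, counted with multiplicity,
and let $g=\deg\gcd(x^3,y^2)$. Computing the degree of $f$ and the number of its finite poles in two ways, we find
$$ 6\delta-g=dn,\qquad \delta+c-g=n(d-m)+rm. $$
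Therefore
\begin{equation} \label{exc}
6c=5g+6rm+nE,\qquad\mbox{where } E=5d-6m.
\end{equation}
If $E=0$, then $5\mid m$, and (\ref{exc}) gives $5\mid c$. If $E>0$, then $6c\geq n$, contrary to the hypothesis.
So it suffices to exclude $E<0$.

By the Riemann--Hurwitz formula, a set of $j$ points has at least $(j-2)N+2$ preimages under a rational function of degree $N$.
Let $S_0$ be the set of zeros of $J$ whose order is not divisible by $3$, and let $S_1$ be the set of zeros of $J-1$ of odd order.
Put $\sigma=\frac23|S_0|+\frac12|S_1|$. Counting the preimages of $\{0,1,\infty\}$ under $J$, we get
$$ \tfrac13 d+\tfrac12 d+\sigma+(d-m+1)\geq d+2, $$
that is, $\sigma-1\geq -E/6$.
Let $k_0$ be the number of points above $S_0$ at which the ramification index of $P$ is not divisible by $3$.
Let $k_1$ be the number of points above $S_1$ at which it is odd. Counting the preimages of $S_0\cup S_1\cup\{\infty\}$ under $P$, we get
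$$ \tfrac13 n|S_0|+\tfrac23 k_0+\tfrac12 n|S_1|+\tfrac12 k_1+r+1\geq(|S_0|+|S_1|-1)n+2, $$
and hence
\begin{equation} \label{rh}
\tfrac23 k_0+\tfrac12 k_1+r\geq n(\sigma-1)+1\geq 1-\tfrac16 nE.
\end{equation}
At each of the $k_0$ points, $f=x^3/(x^3-y^2)$ has a zero of order not divisible by $3$. This forces $x$ and $y$ to vanish there,
so $\gcd(x^3,y^2)$ has order at least $2$. At each of the $k_1$ points, $f-1=y^2/(x^3-y^2)$ has a zero of odd order.
There $x^3$ vanishes, to a lower order than $y^2$, so $\gcd(x^3,y^2)$ has order at least $3$. Thus $g\geq 2k_0+3k_1$.

If $E<0$, then $m>5d/6$, so $m\geq 2$. By (\ref{rh}),
$$ 5g+6rm\geq 12\left(\tfrac23 k_0+\tfrac12 k_1+r\right)>-2nE. $$
Now (\ref{exc}) gives $6c>-nE\geq n$, which is again a contradiction. Hence $E=0$ and $5\mid c$.

Finally, let $J=J_0$ and let $P$ be real. We have $d=6$, and $E=0$ gives $m=5$. So $P(\infty)$ is the pole $z=\infty$ of $J_0$,
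and no change of variable is needed. By (\ref{dan}), $S_0$ is empty and $S_1=\{i,-i\}$.
If $c=5$, then (\ref{exc}) leaves two cases.
\begin{itemize}
\item If $(g,r)=(0,1)$, then $k_1=0$. All zeros of $P-i$ have even order, so $\delta=n$ is even.
\item If $(g,r)=(6,0)$, then $k_1=2$, by (\ref{rh}) and $g\geq 3k_1$. By complex conjugation, exactly one of these two points lies above $i$.
So $n$ is odd, and $\delta=n+1$ is even.
\end{itemize}
For odd $\delta$ we therefore have $c\geq 10$. This completes the proof of Theorem \ref{tm2}.

\bigskip

\begin{remark}
{\rm The same obstruction occurs for all coprime exponents $m,n\geq 2$. Put $\kappa=mn-m-n$.
For $\deg(x)=n\delta$, $\deg(y)=m\delta$ and $x^m\neq y^n$, the analogue of Davenport's bound is $\deg(x^m-y^n)\geq\kappa\delta+1$
(see \cite{Zan,B-S}). We claim that equality is impossible in $\Q[t]$ if $p=(m+n)\delta-1$ is a prime which is large enough in terms of $m$ and $n$.

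Take $K$ unramified and normalize as above, with $x^m-y^n=\lambda D$. The identities (\ref{wr}) become
$$ mx'y-nxy'=-p\lambda,\qquad \frac{mx'}{x}-\frac{D'}{D}=\frac{p\,y^{n-1}}{xD}. $$
The proof that $|\lambda|=1$ applies with $\bar x=A^n$ and $\bar y=A^m$, once $A/\bar D$, $6r-s$ and $s-r$ are replaced by
$A^\kappa/\bar D$, $mnr-s$ and $s-\kappa r$. Since $m\delta<p$ and $n\delta<p$, we may again take $\theta\in K$.
Now $\bar x^m/\bar y^n=G^p$ for a nonconstant $G\in k(t)$, and $\deg(G)\leq mn\delta/p\leq mn$.
As in the case $e=1$ above, each common root of $\bar x$ and $\bar y$ is a simple root of at least one of them.
It is therefore a zero or a pole of $G$, and it contributes at most $\max(m,n)$ to $g=\deg\gcd(\bar x^m,\bar y^n)$.
So $g$ is bounded in terms of $m$ and $n$. On the other hand, $g=mn\delta-p\deg(G)$, and so $(m+n)g\equiv mn\pmod p$.
For large $p$ this forces $(m+n)g=mn$, which is impossible because $m+n$ and $mn$ are coprime. }
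\end{remark}

\end{document}
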